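\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\std}{\xi_{\mathrm{std}}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Coarse classification from a Heegaard diagram]{The coarse classification of tight contact structures from a Heegaard diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of two theorems of Colin, Giroux and Honda: (1) the tight contact structures on a closed $3$-manifold lie in finitely many homotopy classes of plane fields; (2) if the manifold is atoroidal, they lie in finitely many isotopy classes.
\end{abstract}
\maketitle

This note compares tight contact structures with one another by means of a fixed Heegaard diagram, and deduces the two finiteness theorems of V.~Colin, E.~Giroux and K.~Honda. Contact structures are positive and cooriented, and \emph{atoroidal} means that there is no embedded incompressible torus.

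\begin{thm}\label{homotopy}
On a closed oriented $3$-manifold $M$, only finitely many homotopy classes of plane fields contain a tight contact structure.
\end{thm}

\begin{thm}\label{isotopy}
If $M$ is also atoroidal, its tight contact structures form finitely many isotopy classes.
\end{thm}

Y.~Eliashberg \cite{El} had proved finiteness for Euler classes, and P.~Kronheimer and T.~Mrowka \cite{KM} had proved Theorem~\ref{homotopy} for fillable structures. Irreducible toroidal manifolds carry infinitely many tight structures \cite{Co2,HKM}. The two theorems were announced in \cite{CGH1}, the second is treated in the notes \cite{CGH2}, and the full account is \cite{CGH3}. We know of no other proof; recent applications such as \cite{BC} rely on that one.

We keep the strategy of those papers: minimize twisting, trace the remaining freedom to Lutz modifications, and reduce to circle bundles. The simplifications are the following.
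\begin{itemize}
\item A Heegaard diagram, which leaves a single ball to analyze, replaces the singular contact triangulation. One observation, Lemma~\ref{spiral}, gives both the normal form on the faces and the holonomy.
\item We compare the terms of a sequence with its first term. Only that term receives a Legendrian fibration, and no branched surface has to be amputated.
\item One cut along disjoint disks replaces the inductive elimination of disks of contact.
\item We need no classification of tight structures on thickened tori, solid tori or circle bundles, and no separate treatment of small Seifert spaces. Apart from the reduction to irreducible manifolds, the only classification quoted is Eliashberg's on the ball.
\end{itemize}
The extensions in \cite{CGH3} to bounded torsion and to manifolds with boundary are not considered here.

\medskip\noindent
{\it Sources.} No result of \cite{CGH1,CGH2,CGH3} is assumed, but several ideas come from there. Controlling holonomy by bypasses inside a ball is due to \cite{CGH1,Ho3}, and weights for Lutz modifications to \cite{CGH1}. Behind these lie normal surface theory and \cite{FO,Ga}. The count of Reeb components in Section~\ref{sec:isotopy} adapts the Degree Lemma of \cite{CGH2}. The description of invariant structures by multicurves, of which we prove what we need, is due to Lutz, Giroux and Honda \cite{Lu,Gi2,Ho2}.

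\section{Tools from contact geometry in dimension $3$}

\subsection{Convex surfaces}

A compact oriented surface $S\subset(M,\xi)$, closed or with Legendrian boundary, is \emph{convex} if it has a neighborhood $S\times\R$ on which $\xi=\ker(\beta+u\,dz)$, with $\beta$ a $1$-form and $u$ a function on $S$. The contact condition is
\begin{equation}\label{contact}
u\,d\beta+\beta\wedge du>0 .
\end{equation}
The characteristic foliation is $\ker\beta$, and the \emph{dividing set} is $\Gamma_S=\{u=0\}$. We always record the sign of $u$ along with it.

A region of $S$ is \emph{ruled} if $\beta=g\,ds$ in local coordinates $(s,t)$. The Legendrian curves $s=\mathrm{const}$ are its \emph{rulings}. Condition \eqref{contact} says that $(g,u)$ turns monotonically along them, so dividing arcs alternate with arcs of singularities.

The model is the \emph{standard cylinder} $\{x^2+y^2=1\}$ for
$$\std=\ker(\cos t\,dx-\sin t\,dy).$$
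With $\varphi$ the polar angle, $(g,u)=(-\sin(t+\varphi),\cos(t+\varphi))$, and the dividing set is a double helix. A slice $2\pi i\le t\le 2\pi(i+1)$ is called a \emph{ring}.

We use the following standard facts \cite{Gi1,Gi2,Ho1}.
\begin{enumerate}
\item[(C1)] A surface can be perturbed to be convex, keeping fixed its boundary or a given Legendrian curve on it, provided these have twisting $\le0$ relative to the surface. No change is needed on a ruled collar, or near a boundary component which is a hyperbolic closed leaf. A Legendrian curve $c$ on a convex surface has twisting $-\frac12\#(c\cap\Gamma_S)$.
\item[(C2)] (Flexibility.) The foliation of any solution of \eqref{contact} with the same dividing set is realized by an isotopy of $S$ in any given neighborhood, relative to $\bdry S$ if the foliations agree near $\bdry S$. The characteristic foliation determines the germ of $\xi$ up to isotopy.
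\item[(C3)] If $\xi$ is tight, $\Gamma_S$ is connected when $S$ is a sphere, and has no contractible closed component otherwise.
\item[(C4)] Let $\Gamma$ split $S$ into positive and negative regions. A solution of \eqref{contact} with dividing set $\Gamma$, given near a subsurface $R$ with $\bdry R\pitchfork\Gamma$, extends to $S$ if every component of $S\setminus R$ meets $\Gamma$. (Indeed \eqref{contact} says that $d(\beta/u)$ is an area form off $\Gamma$. Its mass near $\Gamma$ is infinite, so Stokes' theorem imposes no constraint.)
\item[(C5)] (Edge rounding.) Convex surfaces meeting along a Legendrian curve of negative twisting can be modeled there on $\{x=0\}$ and $\{y=0\}$ for $\std$, with $t$ periodic. Rounding a corner by a surface tangent to $\bdry_t$ gives a convex surface.
\end{enumerate}

\begin{thm}[Eliashberg \cite{El}]\label{ball}
Two tight contact structures on a ball which agree near the boundary are isotopic relative to the boundary.
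\end{thm}

When we say that the terms of a sequence agree near a set, the neighborhood is independent of the term.

\begin{lemma}\label{cut}
Let $\xi_n$ be tight contact structures which agree near a closed set $X$, and let $D$ be a disk with $D\cap X=\bdry D$. After passing to a subsequence, and isotopies supported away from $X$, they agree near $X\cup D$.
\end{lemma}

\begin{proof}
Move $D$, once for all $n$, so that a slightly smaller disk $D'$ has Legendrian boundary of negative twisting and a ruled collar in the region of agreement. Make $D'$ convex for each $\xi_n$. Its dividing set consists of arcs with fixed endpoints, so it is constant along a subsequence. By (C2) we may take the same $(\beta,u)$ for all $n$.

To obtain a uniform neighborhood, use the contact Hamiltonian $-\chi uz$, where $\chi$ is constant on the rulings of the collar, $0$ near $\bdry D'$, and $1$ from the middle of the collar inwards. Its flow preserves $\chi$ and contracts $z$ at the rate $\chi$. It therefore embeds a fixed model neighborhood of $D'$ in each $(M,\xi_n)$, by the identity near $\bdry D'$.
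\end{proof}

\subsection{Bypasses}

A bypass for $S$ is a convex half-disk with $tb=-1$, attached transversally along a Legendrian arc which meets $\Gamma_S$ at its ends and at one other point. Draw the arc horizontally, crossed by three vertical strands of $\Gamma_S$. From left to right, call their upper ends $a_1,a_2,a_3$ and their lower ends $b_1,b_2,b_3$.
\begin{enumerate}
\item[(B1)] Isotoping $S$ across the bypass gives a convex surface. Seen from the side of the bypass, the strands $a_ib_i$ are replaced by $a_1a_2$, $b_1a_3$, $b_2b_3$ \cite{Ho1}.
\item[(B2)] A convex disk attached to $S$ along a Legendrian curve with $tb<-1$ yields a bypass along a subarc of that curve \cite{Ho1}.
\item[(B3)] If $S$ is a sphere in a tight manifold, the rest of $\Gamma_S$ joins the six ends either as
\begin{equation}\label{trivial}
a_1b_3,\qquad a_2a_3,\qquad b_1b_2,
\end{equation}
or in the mirror image way. A bypass along the given Legendrian arc exists on the side from which one sees \eqref{trivial}. This is the existence lemma for trivial bypasses \cite{Ho3}.
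\end{enumerate}

Along a ruling of the standard cylinder, seen from outside, one turn of a helix joins $a_1$ to $b_3$. By (B1), a bypass attached there from outside shortens both helices by a turn: \emph{it removes one ring}.

\subsection{The Lutz modification}

Let $L$ be a Legendrian line field on an open set, and $S$ a closed two-sided surface transverse to $L$. Its components are tori, since their characteristic foliations are nonsingular. On a thin collar $S\times[0,1]$ with $\bdry_s\in L$, write
$$\xi=\ker\alpha,\qquad \alpha=\cos\theta\,dx-\sin\theta\,dy,\qquad \bdry_s\theta>0.$$
Add to $\theta$ a nondecreasing function of $s$, equal to $0$ near $0$ and to $2\pi k$ near $1$. The new form $\alpha'$ defines a contact structure $\xi[kS]$, still tangent to $L$.

On the collar, two structures tangent to $L$, equal near the boundary and with the same total rotation, are isotopic: interpolate $\theta$ and apply Gray's theorem. Likewise, sliding $S$ along $L$ does not change the isotopy class of $\xi[kS]$.

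As observed in \cite{CGH1}, $\xi[kS]$ is homotopic to $\xi$ as a plane field. One uses the forms $(1-\mu)\alpha+\mu\alpha'+\mu(1-\mu)\chi\,ds$, where $\chi$ is positive inside the collar and zero outside.

\subsection{Plates}

\begin{lemma}\label{plate}
Let $\Delta\subset\R^2$ be a convex disk, possibly with corners, and let $b-a>6\pi$. Let $\xi$ be a tight structure on $\Delta\times[a,b]$ which equals $\std$ near $\bdry\Delta\times[a,b]$. After an isotopy supported in the interior, $\xi=\std$ near $\Delta\times[a+3\pi,b-3\pi]$.
\end{lemma}

\begin{proof}
Take a smooth strictly convex curve close to $\bdry\Delta$, parametrized by the direction $\varphi$ of its outer normal. The cylinder over it is ruled, with singular helices $t+\varphi\in\pi\Z$. In the range $a<t<a+3\pi$, close up one turn of a singular helix by a segment of ruling, and smooth the two corners. This gives a Legendrian unknot with $tb=-1$ for both structures.

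Span it by a disk in the same range, and extend the disk by an annulus to $\bdry\Delta\times[a,b]$. A convex disk with $tb=-1$ has a single dividing arc, so by (C1) and (C2) we can make $\xi=\std$ near the extended disk. Do the same at the top, and apply Theorem~\ref{ball} between the two disks.
\end{proof}

\section{Normalizing a Heegaard diagram in a tight contact manifold}

We may assume $M$ connected. Fix a Heegaard surface $\Sigma$ of positive genus. One side, $H$, is a ball with $1$-handles, whose lateral annuli $Z_e\subset\Sigma$ we call \emph{tubes}. A union $D$ of disjoint disks cuts the other side into a ball $B$. In this section, \emph{bounded} means bounded in terms of these data and the following fixed choices.

Arrange that $\bdry D$ crosses the tubes along segments $\varphi=\mathrm{const}\notin\frac\pi2\Z$, that every tube is crossed, and that every component of $\bdry D$ crosses a tube. View $H$ as a thickened oriented surface, a disk with one band in each handle. The boundary of that surface is a multicurve on $\Sigma$ which crosses each tube along $\varphi=\pm\frac\pi2$. After finger moves outside the tubes, it meets every component of $\Sigma\setminus(\bdry D\cup\bigcup Z_e)$.

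\subsection{Minimal structures}

Given integers $\nu_e\ge10$, identify $Z_e$ with a standard cylinder of $\nu_e$ rings, and replace the two segments of the multicurve in $Z_e$ by the double helix. Call the result $\Gamma(\nu)$. A contact structure is \emph{adapted} if $\Sigma$ is convex with dividing set some $\Gamma(\nu)$.

Every contact structure is isotopic to an adapted one. Indeed, make the core graph of $H$ Legendrian, with $\xi$ positively tangent to the disk at the vertex. Stabilize its edges enough times, and take $H$ to be a standard neighborhood.

An adapted tight structure is \emph{minimal} if $\sum\nu_e$ is least among the adapted structures in its isotopy class. Let $\xi$ be minimal. By (C2) and (C4), we may assume that the tubes have the foliation of the standard cylinder, and that a neighborhood of $\bdry D$ in $\Sigma$ is ruled by parallel copies of $\bdry D$. Make $D$ convex, with a collar as in (C5). After rounding, $\bdry B$ is a convex sphere, so its dividing set $\Gamma$ is connected.

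\subsection{Spiral annuli}

A tube is \emph{long} if $\nu_e>10$. The curves $\bdry D$ cut the long tubes into \emph{strips}, which we regard as subsets of $\bdry B$. Let $Y\subset\bdry B$ be the rest of $\Sigma$. In each strip choose a ruling running the length of the tube, and call these arcs $\ell_1,\dots,\ell_m$.

\begin{lemma}\label{spiral}
Let $p_1,\dots,p_N$ be the successive points of $\Gamma$ on one of these arcs $\ell$. Their cyclic order on $\Gamma$ is
$$p_1,p_3,p_5,\dots,p_6,p_4,p_2.$$
Seen from outside $B$, the arc of $\Gamma$ from $p_i$ to $p_{i+2}$ leaves $\ell$ and returns to it on the same sides as on the standard cylinder.
\end{lemma}

\begin{proof}
A bypass in $B$ along $\ell$ would remove a ring from a long tube, contrary to minimality. So by (B3), every three consecutive points show the connections \eqref{trivial} from outside $B$.

Consider the two arcs of $\Gamma$ between $p_i$ and $p_{i+1}$. By \eqref{trivial}, the one leaving $\ell$ upwards avoids $p_{i-1}$, and the one leaving downwards avoids $p_{i+2}$. Thus $p_{i+2}$ lies on the arc which avoids $p_{i-1}$. By induction that arc contains no earlier point, which gives the order. The last assertion is the connection $a_1b_3$.
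\end{proof}

So $\ell$ cuts $\Gamma$ into \emph{turns} $\gamma_i$, from $p_i$ to $p_{i+2}$, and two \emph{end arcs}. Call the segments $[p_i,p_{i+1}]\subset\ell$ \emph{chords}. They cut the two disks of $\bdry B\setminus\Gamma$ into the \emph{pieces} of $\ell$: four end pieces, and the quadrilaterals $Q_i$ bounded by $\gamma_i$, $\gamma_{i+1}$ and two chords.

Say that $Q_i$ is \emph{good} if it misses $Y$, and neither $\gamma_i$ nor $\gamma_{i+1}$ meets another $\ell_j$ more than once. Then $Q_i$ meets each other $\ell_j$ in at most one chord, which runs from $\gamma_i$ to $\gamma_{i+1}$. Between successive chords it crosses $D$ between two parallel dividing arcs. Consecutive good quadrilaterals share a turn, so they follow the same route. A run of them forms a \emph{spiral annulus}. It crosses each strip at most once, and on it $\Gamma$ is a double helix with the handedness of the standard cylinder.

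\begin{lemma}\label{annuli}
There are boundedly many disjoint spiral annuli which together contain all but boundedly many chords. Each consists of at least $30$ quadrilaterals, and can be prolonged by $10$ good ones at both ends.
\end{lemma}

\begin{proof}
We first bound the number of quadrilaterals which are not good. Boundedly many meet $Y$, since $Y\setminus\Gamma$ has boundedly many components.

Suppose that a turn $\gamma$ of $\ell$ meets $\ell'\ne\ell$ twice. We claim that it contains an end arc of $\ell'$, so that there are at most $2m$ such turns of $\ell$. If not, $\gamma$ contains a turn $\gamma'$ of $\ell'$, from $q_j$ to $q_{j+2}$. The simple closed curve $\gamma'\cup[q_j,q_{j+2}]$ misses $\ell$. The rest of $\Gamma$ crosses it only at $q_{j+1}$, and so consists of one arc on each side. Each of these arcs contains an end arc of $\ell'$. The one on the side away from $\ell$ is part of $\gamma$, which proves the claim.

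Call a good quadrilateral of $\ell_k$ \emph{principal} if it misses $\ell_j$ for all $j<k$. Principal quadrilaterals have disjoint interiors. Indeed, for $j<k$, a principal quadrilateral of $\ell_k$ lies in a single piece of $\ell_j$; that piece contains two chords of $\ell_k$, so it is not good.

By induction on $k$, all but boundedly many pieces of $\ell_k$ are covered by principal quadrilaterals. For a good quadrilateral which is not principal contains exactly one chord of some $\ell_j$ with $j<k$. It is covered by the two pieces of $\ell_j$ adjacent to that chord, and different quadrilaterals give different chords.

A maximal run of principal quadrilaterals can stop only at a piece which is not good, so there are boundedly many runs. Discard those of length less than $50$, and remove $10$ quadrilaterals from both ends of the others.
\end{proof}

From now on, ``spiral annulus'' means one of these.

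\subsection{Patterns}

Two arcs of $\Gamma_D$ are \emph{adjacent} if they bound a rectangular component of $D\setminus\Gamma_D$ whose other two sides lie in tubes. This groups the arcs into parallel \emph{families}, possibly with a single member. By (C2) and (C4), we may assume that each family, apart from its two extreme arcs, lies in a ruled rectangle whose rulings continue those of the collar. The spiral annuli are then ruled.

A point of a spiral annulus is \emph{deep} if, within the annulus, its ruling crosses $\Gamma$ at least $20$ times on each side of it. A ring of a long tube is \emph{ordinary} if, in every strip, it consists of deep points of a spiral annulus. All other rings are \emph{exceptional}. By Lemma~\ref{annuli} there are boundedly many exceptional rings. A maximal stack $b$ of consecutive ordinary rings is a \emph{block}, and its number of rings is its \emph{height} $h_b$.

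\emph{Mark} the extreme arcs of every family, and the arcs of $\Gamma_D$ which lie in the boundary of a spiral annulus, on either side of $D$. No marked arc ends in a block. The \emph{pattern} of $\xi$ records:
\begin{itemize}
\item the succession of blocks and exceptional rings along each tube;
\item the marked arcs, each specified by its two endpoints among the boundedly many points of $\bdry\Gamma_D$ outside the blocks.
\end{itemize}
There are finitely many patterns. The pattern and the heights determine $\Gamma_\Sigma$ and $\Gamma_D$ together, up to isotopy.

Two successive marked arcs of a family bound a \emph{rectangle}, and each passage of $\bdry D$ across a block lies in a side of one rectangle. The two sides of a rectangle contain equally many endpoints of $\Gamma_D$, and each ring contributes two. Hence the difference $\delta$ of two height vectors with the same pattern satisfies, for every rectangle,
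\begin{equation}\label{match}
\sum_{b\text{ along one side}}\delta_b\;=\sum_{b\text{ along the other side}}\delta_b .
\end{equation}
A nonnegative integer solution of \eqref{match} is a \emph{weight}.

\section{Tight contact structures with a given pattern}

Fix a minimal structure $\xi_0$, normalized as above, with heights $h^0$. The rulings of $\Sigma\cup D$ extend to a Legendrian line field $L$ near the ruled region, given by $\bdry_t$ in the model (C5).

\begin{lemma}\label{plates}
After an isotopy of $\xi_0$ supported away from $\Sigma\cup D$, there are disjoint \emph{plates} $(\Delta\times[a',b'],\std)$ in $B$, one for each spiral annulus, and in $H$, one for each tube. The side of a plate lies in its annulus or tube, and contains all its deep points or ordinary rings. The field $L$ extends over the plates as $\bdry_t$.
\end{lemma}

\begin{proof}
Let $A$ be a spiral annulus or a tube. A neighborhood of $A$ in $B$, respectively $H$, is fibered by $L$. Identify its base with a collar of $\bdry\Delta$, for a convex disk $\Delta$ with the right number of corners. Then $\xi_0=\ker(\cos\theta\,dx-\sin\theta\,dy)$, with $\theta$ circle-valued and increasing along the fibers.

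We check that $\theta$ lifts to $\R$. Round the corners, and let $\varphi$ be the direction of the outer normal to $\bdry\Delta$. The singular arcs of $A$ are $\theta+\varphi\in\pi\Z$. Follow one of them once counterclockwise: $\theta$ decreases by $2\pi$. By the handedness of the helix, we arrive two singular arcs below the starting point. Going back up the ruling increases $\theta$ by $2\pi$, so the total change is zero.

Thus $\theta$ serves as the coordinate $t$. It varies by less than $4\pi$ on each component of $\bdry A$, and by at least $18\pi$ along a segment of ruling which crosses $20$ dividing arcs. So $A$ contains a cylinder $\bdry\Delta\times[a,b]$ with $b-a>6\pi$, and the deep points or ordinary rings lie in the range $a+3\pi<t<b-3\pi$. The cores of these cylinders bound disjoint disks in $B$, respectively $H$, so the coordinates extend to disjoint embeddings of $\Delta\times[a,b]$. Apply Lemma~\ref{plate}.
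\end{proof}

A closed surface is \emph{carried} if it is a union of sections $\Delta\to\Delta\times(a',b')$ of plates, meets the tubes only in blocks, and misses the marked arcs. It is transverse to $L$, and its numbers of circles in the blocks form a weight.

Every weight $\delta$ arises in this way. Draw $\delta_b$ circles in each block $b$. By \eqref{match}, their points on $\bdry D$ can be joined in order across each rectangle, by arcs of deep points transverse to the rulings. On $\bdry B$ we get closed curves in the spiral annuli, transverse to the rulings. Cap off these curves, and the circles, by disjoint sections of the plates.

If $\delta$ is even, the surface can be chosen two-sided: take the boundary of a thin neighborhood of a surface of weight $\delta/2$.

\begin{prop}\label{compare}
Let $\eta$ be obtained from $\xi_0$ by successive Lutz modifications along two-sided carried surfaces whose weights, counted with multiplicity, add up to $\delta$.
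\begin{enumerate}
\item[(a)] Up to isotopy $\eta$ is adapted, with $\sum\delta_b$ more rings than $\xi_0$.
\item[(b)] A minimal structure $\xi$ with the pattern of $\xi_0$ and heights $h^0+\delta$ is isotopic to $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
The modifications meet $\Sigma\cup D$ in ruled regions, which stay ruled. They add a full turn to $(g,u)$ along a ruling each time it crosses one of the surfaces. So $\Sigma$ and $D$ remain convex. Block $b$ gains $\delta_b$ rings, the rectangles gain parallel arcs, and the marked arcs are untouched. This proves (a).

In (b), $\xi$ and $\eta$ therefore have the same dividing sets on $\Sigma$ and $D$. By (C2) we may assume that they agree near $\Sigma\cup D$. On each plate $\eta$ is again $\std$, with its own angle function as the coordinate $t$. Apply Lemma~\ref{plate} to $\xi$ on the slightly taller solid cylinders of the previous proof. Then $\xi=\eta$ near the plates as well. What remains of $H$ and $B$ is a union of balls, on which $\xi$ and $\eta=\xi_0$ are both tight. Theorem~\ref{ball} finishes the proof.
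\end{proof}

\begin{proof}[Proof of Theorem~\ref{homotopy}]
Let $\xi_0,\xi_1,\dots$ be any sequence of tight structures, each made minimal. Pass to a subsequence in which
\begin{equation}\label{subseq}
\begin{minipage}{0.8\textwidth}
the pattern is constant, and each height $h_b^n$ has constant parity and is either constant or strictly increasing in $n$.
\end{minipage}
\end{equation}
Then $h^n-h^0$ is an even weight. By Proposition~\ref{compare}, $\xi_n$ is isotopic to a Lutz modification of $\xi_0$, and so is homotopic to $\xi_0$. Hence no infinite sequence of tight structures is pairwise nonhomotopic.
\end{proof}

\section{Isotopy}\label{sec:isotopy}

Connected sum gives a bijection from pairs of isotopy classes of tight structures on $M_1$ and $M_2$ to such classes on $M_1\#M_2$ \cite{Co1}. Theorem~\ref{isotopy} holds for $S^3$ and $S^1\times S^2$ by \cite{El}. So from now on $M$ is irreducible, atoroidal and not $S^3$. Every torus in $M$ then bounds a solid torus or lies in a ball.

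\subsection{Transverse tori}

\begin{lemma}\label{tori}
Let $\xi$ be a tight structure on $M$.
\begin{enumerate}
\item[(a)] A Dehn twist along a torus does not change the isotopy class of $\xi$.
\item[(b)] $(T^2\times[0,\pi],\std)$ does not embed in $(M,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the torus bounds a solid torus, rotating the solid torus undoes the twist. If it lies in a ball, use Theorem~\ref{ball}.

(b) One boundary torus of such a layer has a compressing disk outside the layer. The linear foliations of the tori $T^2\times\{t\}$ take every slope. So the disk extends by an annulus to a disk bounded by a closed leaf. This is a Legendrian unknot with $tb=0$, which contradicts tightness.
\end{proof}

By a \emph{foliation} of a torus we now mean one given by a nowhere zero $1$-form. Every foliation has an embedded closed transversal, which is necessarily essential. The \emph{Morse--Smale} foliations are dense \cite{Pe}. They have finitely many closed leaves, all hyperbolic, and the open annuli between these are fibered by closed transversals.

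Such an annulus is \emph{Reeb} if the coorientation points inwards along both boundary leaves, or outwards along both. A transversal cannot both enter and leave a Reeb annulus.

\begin{lemma}\label{reeb}
Let $T$ be a torus transverse to a Legendrian line field of $\eta=\ker\alpha$. Suppose that $\eta[kT]$ is tight, and not isotopic to $\eta[jT]$ for any $0\le j<k$. Let $\F$ be a Morse--Smale foliation whose form is nowhere a negative multiple of $\alpha|_T$. If $\F$ has $r$ Reeb annuli, then $k<3r+3$.
\end{lemma}

\begin{proof}
Choose coordinates $x,y\in\R/2\pi\Z$ so that each circle $x=\mathrm{const}$ is a leaf or a transversal, and $x=0$ is a leaf. Write $\F=\ker(\cos f\,dx-\sin f\,dy)$, with $f$ real-valued for $0\le x\le2\pi$ and $f=f_0$ on $x=0$.

We have $f\in\pi\Z$ exactly on the closed leaves. From one closed leaf to the next, $f$ changes by $\pm\pi$ across a Reeb annulus and by $0$ otherwise. Its total change is thus $2\pi m$ with $2|m|\le r$, and
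$$|f-f_0-mx|\le(2r+1)\pi .$$

The angle of $\alpha|_T$ is within $\pi$ of $f$, and the angle of $\eta[kT]$ increases from there by at least $2\pi k$. Suppose $k\ge3r+3$. Then the collar contains a layer $T\times[0,1]$ on which the angle is $mx+\theta_1(s)$, where $\theta_1$ increases by at least $(2r+2)\pi$. By Lemma~\ref{tori}(b), $m\neq0$.

Choose $\theta_0$ with $\theta_0'>0$, equal to $\theta_1$ near $0$ and to $\theta_1-2\pi|m|$ near $1$. Replacing $\theta_1$ by $\theta_0$ gives $\eta[(k-|m|)T]$, up to isotopy. Put $v=(\theta_1-\theta_0)/m$ and
$$\alpha_\mu=\cos(mx+\theta_1)\,(dx+\mu v'ds)-\sin(mx+\theta_1)\,dy,\qquad 0\le\mu\le1 .$$
These forms agree near the boundary, and
$$\alpha_\mu\wedge d\alpha_\mu=\big((1-\mu)\theta_1'+\mu\theta_0'\big)\,dx\wedge dy\wedge ds>0 .$$
The form $\alpha_0$ defines $\eta[kT]$. The form $\alpha_1$ defines the pullback of the new structure by the Dehn twist $(x,y,s)\mapsto(x+v(s),y,s)$. By Lemma~\ref{tori}(a), $\eta[kT]$ is isotopic to $\eta[(k-|m|)T]$, a contradiction.
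\end{proof}

\subsection{Reduction to Seifert pieces}

\begin{prop}\label{reduce}
Let $(\xi_n)$ be a sequence of tight structures on $M$. After passing to a subsequence, and isotopies, the $\xi_n$ agree outside finitely many connected Seifert fibered submanifolds $P$, and near their boundaries. Each $\bdry P$ is nonempty, and each of its components contains a Legendrian fiber of twisting $0$ relative to $\bdry P$.
\end{prop}

\begin{proof}
Make the $\xi_n$ minimal and assume \eqref{subseq}. If no height grows, they are all isotopic by Proposition~\ref{compare}. Otherwise let $\T$ be a two-sided carried surface of weight $w=h^1-h^0$, obtained by doubling as above. It is a union of tori, with at least two circles in each growing block.

\medskip\noindent
{\it Step 1: a common support.} Let $C$ be the union of the closed regions between consecutive disks of $\T$ which lie in the same plate of $B$, or lie in $H$ and have their boundaries in the same block. Every even weight supported on the growing blocks is realized by a two-sided surface in $C$. Indeed, its circles, then its arcs, then its disks can be drawn between the extreme ones of $\T$.

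Let $U$ be a thin closed tubular neighborhood of $\T$, fibered by $L$. The set $C\setminus\Int U$ is a compact union of segments tangent to $L$ with both ends on $\bdry U$. Adding nearby segments, we enlarge it to an interval bundle $J$ over a compact surface, so that $C$ lies in the interior of
$$N=U\cup J .$$
Let $E=J\cap\bdry U$, and let $\iota$ be the free involution of $E$ which exchanges the ends of each segment. The rest of $\bdry J$ consists of \emph{vertical annuli} in $\bdry N$. Each joins a component $c$ of $\bdry E$ to a different one, $\iota(c)$.

Orient $c$ as the boundary of $E$, and let $\deg c$ be the number of turns of the characteristic foliation of $\bdry U$ relative to the tangent of $c$. This does not depend on the orientation of $E$. Following the contact planes along the vertical annulus shows that $\deg\iota(c)=\deg c$.

Let $\T^+$ be a parallel copy of $\bdry U$ just outside $U$, and put $\xi^*=\xi_0[k_*\T^+]$, with $k_*$ large and fixed. On a vertical annulus of degree $0$, the angle between $\xi^*$ and the annulus lifts to a real function. It increases by at least $4\pi k_*$ along each segment, and its values on one boundary circle do not depend on $k_*$. So for $k_*$ large, one of its levels in $\pi\Z$ is a core circle. Thus \emph{every vertical annulus of degree $0$ has a Legendrian core of twisting $0$}.

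For large $n$ write $h^n-h^0=(2k_*+k_n)w+\delta_n$, where $k_n\to\infty$ and $\delta_n$ is an even weight. Realize $\delta_n$ by $S_n\subset C$, and put $\eta_n=\xi^*[S_n]$. By Proposition~\ref{compare}(b) we may assume
$$\xi_n=\eta_n[k_n\T].$$
Both $\eta_n$ and $\xi_n$ equal $\xi^*$ outside a fixed compact subset of $\Int N$. By Proposition~\ref{compare}(a) and minimality, lowering the coefficient $k_n$ on a component $T$ of $\T$ changes the isotopy class. So Lemma~\ref{reeb} applies to $T$ with $k=k_n$. It also applies to any embedded torus obtained by sliding $T$ along $L$ in the complement of the other components.

\medskip\noindent
{\it Step 2: slopes.} Let $\Omega_n(T)$ be the set of nowhere zero $1$-forms on $T$ which are nowhere a negative multiple of the form induced by $\eta_n$ on some such torus. This set is open and connected. Its Morse--Smale members have more than $k_n/3-1$ Reeb annuli.

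Let $n$ be large. A closed transversal of a Morse--Smale member misses the boundary of a Reeb annulus, and so is parallel to the closed leaves. Transversality is an open condition. By density and connectedness, all embedded closed transversals of all members of $\Omega_n(T)$ therefore have one slope $\sigma_n(T)$. We give the same slope to the two adjacent components of $\bdry U$.

Suppose that $\F_n\in\Omega_n(T)$ is independent of $n$ near a fixed multicurve $c$. Perturb $c$ so that its tangencies are nondegenerate; their number is then stable under small perturbations of $\F_n$. A Reeb annulus which meets $c$ contains a tangency or a component of $c$. Hence:
\begin{equation}\label{avoid}
\begin{minipage}{0.8\textwidth}
for $n$ large, every Morse--Smale foliation close enough to $\F_n$ has a Reeb annulus, and thus a closed transversal, disjoint from $c$.
\end{minipage}
\end{equation}
This has two consequences for large $n$.

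(i) \emph{Any fixed essential simple closed curve in $\bdry U\setminus\Int E$ has slope $\sigma_n$.} This is \eqref{avoid} for the characteristic foliation of $\bdry U$.

(ii) \emph{On a component $E_0$ of $E$ of genus one, $\iota$ preserves the slopes $\sigma_n$.} To see this, shrink $E$ slightly to an $\iota$-invariant surface $E'$, so that $\eta_n=\xi^*$ near the segments over $\bdry E'$. Let $E_0'$ be the part of $E'$ in $E_0$. Slide the torus containing $E_0$ into $J$, until over $E_0'$ it reaches the midpoints of the segments. It is embedded before the last moment, so its final foliation $\F_n$ belongs to $\Omega_n$. Do the same separately for $\iota(E_0)$, obtaining $\F_n'$. Then $\iota$ carries $\F_n|E_0'$ to $\F_n'|\iota(E_0')$.

By \eqref{avoid}, an arbitrarily small perturbation of $\F_n$ has a closed transversal $a$ which misses $\bdry E_0'$. Being essential, $a$ lies in $E_0'$. Then $\iota(a)$ is transverse to a small perturbation of $\F_n'$. So both $a$ and $\iota(a)$ have slope $\sigma_n$, which proves (ii).

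Fix one large $n$ and write $\sigma=\sigma_n$. By (i), each essential component of $\bdry E$ is isotopic to a closed transversal, so it has slope $\sigma$ and degree $0$. A component which bounds a disk in $\bdry U$ has degree $-1$ if the disk is on the side of $E$, and $+1$ otherwise. Hence $\iota$ preserves these three kinds of boundary circles.

Call a component of $E$ \emph{small} if it lies in a disk of $\bdry U$. A small component has exactly one boundary circle of degree $-1$, and the other components have none. So $\iota$ sends each small component to a different small component. The remaining components are essential annuli or whole tori, with some disks removed. Every torus of $\bdry U$ contains at least one of these; otherwise (i) would apply to two curves of different slopes.

\medskip\noindent
{\it Step 3: cutting.} For each inessential component of $\bdry E$, take a parallel circle in $\bdry U\setminus E$ and the disk it bounds in $\bdry U$. Push the interiors of these disks into $U$, the inner ones less far. They become disjoint and properly embedded in $N$. Let $N'$ be $N$ cut along all of them. By Lemma~\ref{cut}, we may assume that the $\xi_n$ agree outside $N'$ and near $\bdry N'$.

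The cuts split off balls from $U$, including a separate ball under each small component of $E$. So the components of $N'$ are of three kinds:
\begin{itemize}
\item balls;
\item two balls joined by the product of a connected planar surface with an interval, that is, punctured $3$-spheres;
\item components of $U\cup J'$, slightly dented, where $J'$ is the part of $J$ attached to the components of $E$ which are not small.
\end{itemize}

Every sphere in $\bdry N'$ bounds a ball in $M$. By Theorem~\ref{ball} we make the $\xi_n$ agree on all these balls, and we discard the components of $N'$ which they contain. Since $M\ne S^3$, only components of the third kind remain. Add to each the balls bounded by its boundary spheres, and call the result $P$.

This fills the holes of $J'$ with copies of $D^2\times I$. So $P$ consists of thickened tori from $U$, together with interval bundles over annuli, M\"obius bands, tori and Klein bottles. Fiber the thickened tori by circles of slope $\sigma$. By (i) and (ii), the fibers can be matched by $\iota$, and we obtain a Seifert fibration of $P$. (The covering involution of a torus over a Klein bottle preserves just two slopes, and each comes from a foliation of the Klein bottle by circles.)

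If $P$ were closed, it would equal $M$ and consist of interval bundles over tori and Klein bottles, so $M$ would be toroidal. Finally, every component of $\bdry P$ contains a vertical annulus of degree $0$, because $J'$ meets every torus of $\bdry U$. Step~1 provides the Legendrian fiber.
\end{proof}

\subsection{Tight structures on the Seifert pieces}

\begin{prop}\label{seifert}
Let $P$ and $(\xi_n)$ be as in the conclusion of Proposition~\ref{reduce}. After passing to a subsequence, the $\xi_n$ can be changed inside $P$, within their isotopy classes on $M$, so as to agree on $P$.
\end{prop}

\begin{proof}
{\it Step 1: singular fibers.} By (C1), a fibered torus containing a Legendrian fiber of twisting $0$ can be made convex, with dividing curves parallel to the fibers. Do this for $\bdry P$.

Around each singular fiber choose a fibered solid torus $V\subset\Int P$ whose boundary passes through a parallel copy of such a Legendrian fiber. Take these solid tori disjoint, and make $\bdry V$ convex in the same way for each $\xi_n$. If it has more than two dividing curves, apply (B2) to a meridian disk whose boundary meets them minimally. The bypass meets three distinct curves, so it removes two and keeps the slope. By repetition and (C2), we may assume that the $\xi_n$ agree near $\bdry V$. By Lemma~\ref{cut} and Theorem~\ref{ball}, a subsequence agrees on $V$. Remove $V$ from $P$.

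Now $P$ is a circle bundle over a connected surface $F$ with boundary. Its structure group reduces to $\psi\mapsto\pm\psi$, where $\psi$ is the fiber coordinate. Call a contact structure \emph{invariant} if it is locally $\ker(\beta+u\,d\psi)$, with $(\beta,u)$ a solution of \eqref{contact} on $F$. Its \emph{multicurve} is $\{u=0\}$. By (C2), we may assume that the $\xi_n$ are equal and invariant on a collar of $\bdry P$, that the boundary circles $\psi=\mathrm{const}$ are Legendrian, and that $\{u=0\}$ meets every component of $\bdry F$.

\medskip\noindent
{\it Step 2: each $\xi_n$ can be made invariant.} Cut $F$ into a disk by arcs which cross $\{u=0\}$ generically in the collar, near both ends. Over two such crossings, one near each end, the annulus above an arc has hyperbolic closed leaves. Make the annulus between these leaves convex. Its dividing curves are parallel to the fibers. They therefore also divide an invariant foliation with the same germ at the boundary and one closed leaf between each two of them. Realize that foliation by (C2). Averaging the contact form over the fibers gives an invariant contact germ with the same foliation. So, shrinking the collar, we may assume $\xi_n$ invariant except over the interior of a disk $\Delta\subset F$ whose boundary crosses $\{u=0\}$.

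Adjust $\bdry\Delta$ near these crossings so that $\beta$ vanishes on it there and $\int_{\bdry\Delta}\beta/u=0$. This is possible because $d(\beta/u)$ has infinite mass near $\{u=0\}$. Then $\psi=-\int\beta/u$ defines a Legendrian meridian of $\Delta\times S^1$, of negative twisting. Span it by a convex disk, whose dividing set is a system of arcs.

By (C4), extend $(\beta,u)$ over $\Delta$ with this system as $\{u=0\}$. The invariant structure so obtained has the same dividing set on a meridian disk. The complement of that disk embeds in $\Delta\times\R$, where the structure is tight by Giroux's criterion \cite{Gi2}: an $\R$-invariant neighborhood of a disk with no closed dividing curve is tight. By (C2) and Theorem~\ref{ball}, $\xi_n$ is isotopic to this invariant structure.

\medskip\noindent
{\it Step 3: the multicurves.} Two invariant structures with the same multicurve and the same signs have the same $u$ after rescaling. Since \eqref{contact} is linear in $\beta$, linear interpolation joins them through contact structures.

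The multicurves $\Gamma_n$ of the $\xi_n$ have the same endpoints. No component of $\Gamma_n$ bounds a disk, by (C3) applied to the convex surface $\{\psi=\pm\frac\pi2\}$. No two closed components bound an annulus. Otherwise, over an innermost such annulus, the interpolation would join $\xi_n$ to $(T^2\times[0,\pi],\std)$ while keeping the boundary foliated by fibers. Gray's theorem would then contradict Lemma~\ref{tori}(b).

So $\Gamma_n$ has boundedly many components. By the classification of surfaces, the $\Gamma_n$ fall into finitely many orbits under the diffeomorphisms of $F$ which fix $\bdry F$. Pass to a subsequence in one orbit.

Every torus in $M$ separates, so $F$ is a sphere or a projective plane with holes. Its mapping class group relative to $\bdry F$ is therefore generated by Dehn twists (compare \cite{Ko}). Indeed, the group is trivial for the disk and the M\"obius band. By Birman's exact sequence, each new hole adds a boundary twist and the slides of the hole along orientation-preserving loops. Those loops are products of conjugates of boundary loops, and a slide along a boundary loop is a product of Dehn twists.

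A Dehn twist of $F$ lifts to a Dehn twist along a torus in $P$, which takes invariant structures to invariant structures. By Lemma~\ref{tori}(a), we may thus assume that all the $\Gamma_n$ are equal. Linear interpolation and Gray's theorem then make the $\xi_n$ agree on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotopy}]
Given a sequence of tight structures, apply Proposition~\ref{reduce}, and then Proposition~\ref{seifert} to each piece in turn. We obtain a subsequence whose terms are all isotopic. Hence there are only finitely many isotopy classes.
\end{proof}

\end{document}
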